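\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\Frac{Frac}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
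\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\NM}{\mathcal{N}^{n}/\overline{\mathcal{M}^{n}}}

\begin{document}

\title{Depth and integral closure of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM\subset\cN$ be finitely generated modules over an excellent local ring $R$. Rangachev proved that the quotients $\NM$ have positive depth when the closed fiber of $\Proj(\cR(\cM))$ has codimension at least two. We extend his theorem to every codimension and determine the exact range of the extension. The range is an integer $\delta$ read off from the map between the normalized Rees algebras. In degrees below $\delta$, one element of $R$ outside the minimal primes kills the local cohomology of all the quotients. In degree $\delta$ no such element exists, and we bound the growth of the lengths from below. In positive residue characteristic, the depth becomes exactly $\delta$ in the limit over finite covers. We also prove that $\depth R^+/\overline{IR^+}=\dim R-\ell(I)$ for every nonzero proper ideal of a complete local domain of positive residue characteristic. Examples in regular rings show that, for $\delta\ge2$, the annihilator and the covers are both needed.
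\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X:=\Spec(R)$, where $(R,\fm)$ is a Noetherian local ring, and let $\cM\subset\cN$ be finitely generated $R$-modules. Write $\cN^n$ for the degree $n$ part of the Rees algebra $\cR(\cN)$ of \cite{EHU}. The products of $n$ elements of $\cM$ span a submodule $\cM^n$, whose integral closure in $\cN^n$ is denoted $\overline{\cM^n}$. Let $c(\cM)$ be the least codimension of the closed fiber in an irreducible component of $\Proj(\cR(\cM))$.

The main theorem of Rangachev \cite[Thm.\ 5.4]{R1} says that if $X$ is universally catenary and $c(\cM)\ge2$, then a general $h\in\fm$ is a nonzerodivisor on every $\NM$. It draws no further conclusion when $c(\cM)$ is larger. We determine what happens for sequences $h_1,\dots,h_r$ of any length or, equivalently, for higher local cohomology.

Assume $R$ is excellent and $\cN$ is not integral over $\cM$. Let $\cA\subset\cB$ be the normalized Rees algebras and let $f\colon\Spec(\cB)\to\Spec(\cA)$ be the induced map. Let $W$ be the complement of the image of $f$, and let $E$ be the set of points that are not isolated in their fibers. For an ideal $J\subset\fm$ set
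\begin{equation}\label{delta}
\delta(J):=\min\{\codim(W\cap\V(J))-1,\ \codim(E\cap\V(J))\},
\end{equation}
and set $\delta:=\delta(\fm)$. Then $\delta\ge\min\{c(\cM)-1,c(\cN)\}$, with equality when $c(\cM)\neq c(\cN)$. Our main result, Thm.\ \ref{main}, and its converse, Thm.\ \ref{converse}, give the following.

\begin{enumerate}
\item[(a)] There is one element $u\in R$, in no minimal prime, such that
$$uH^i_J(\NM)=0\quad\text{for all $J$, all $n$ and all $i<\delta(J)$}.$$
For $i=0$ the factor $u$ can be dropped.
\item[(b)] No such element exists for $i=\delta(J)$. More precisely, say $R$ is a domain of dimension $d$ and $\cM$ has rank $e$. Then for each nonzero $w\in R$ there is $\gamma>0$ such that $wH^{\delta(J)}_J(\NM)$ has length at least $\gamma n^{d+e-1}$ for all large $n$.
\item[(c)] If $R/\fm$ has positive characteristic, then $\depth\cB^+/\cA^+=\delta$, where $+$ denotes absolute integral closure. In particular, each class in $H^i_\fm(\NM)$ with $i<\delta$ dies in a finite cover.
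\end{enumerate}

Thus, if $c(\cM)\ge r+1$ and $c(\cN)\ge r$, then $r$ general elements of $\fm$ form a regular sequence on all the quotients up to a fixed multiplier. The case $r=1$ is Rangachev's theorem; see Rmk.\ \ref{recover} for rings that are not excellent. We impose no condition on $\cN$, on the ranks, or on the dimensions of the components of $X$.

One would like to remove $u$ from (a). This is impossible. For all integers $1\le t\le\delta$, Thm.\ \ref{examples} gives an ideal $I$ in a regular local ring, with the prescribed $\delta$, such that $\depth R/\overline{I^n}=t$ for every $n\geq1$. The same ideals show that (c) fails in residue characteristic zero for each $\delta\ge2$.

For an ideal $I$ of analytic spread $\ell(I)$ we prove a sharper form of (c), which involves only covers of $R$ and only the first power of $I$. If $R$ is a complete local domain of positive residue characteristic and $0\ne I\subset\fm$, then Thm.\ \ref{burch} states that
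$$\depth R^+/\overline{IR^+}=\dim R-\ell(I).$$

Rangachev's theorem grew out of those of McAdam \cite{McAdam} for ideals and of Katz and Rice \cite{KR} for submodules of free modules. He later treated finitely generated algebras \cite{R2,R3}, and Cutkosky \cite{Cutkosky} treated divisorial filtrations. These results concern associated primes, that is, cohomological degree zero. In that degree, estimates like (b) express the positivity of the $\varepsilon$-multiplicity of Ulrich and Validashti \cite{UV}.

In higher degrees, Burch \cite{Burch} and Brodmann \cite{Brodmann} bounded the depth of $R/I^n$ by $\dim R-\ell(I)$ for large $n$. Branco Correia and Zarzuela \cite{BZ} extended the bound to submodules of free modules. The lower bounds of Eisenbud and Huneke \cite{EH} and Puthenpurakal \cite{Puthenpurakal} depend on the depth of the associated graded ring. Dao and Monta\~no \cite{DM} studied the lengths of $H^i_\fm(R/I^n)$. The work closest to (a) is that of Aberbach, Huneke and Polstra \cite[Sct.\ 2]{AHP}, who construct annihilators of $H^i_\fm(\overline{I^{n-1}}/\overline{I^n})$ that are independent of $n$. Part (c) rests on the theorems of Hochster and Huneke \cite{HH92} and Bhatt \cite{Bhatt}.

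The proofs work one prime of $\cA$ at a time. Sct.\ \ref{annihilators} collects known facts about the local cohomology of $\cA$ and $\cB$ separately. They give (a) for $J=\fm$ in the range $i<\min\{c(\cM)-1,c(\cN)\}$. To reach $\delta$ we must also control the map from the top local cohomology of $\cA$ to that of $\cB$. We do so in Sct.\ \ref{sections} by constructing sections of $f$ over finite covers. Sct.\ \ref{main section} contains the main result. In Sct.\ \ref{converse section} we obtain the converse from explicit cohomology classes with poles of high order. The last two sections treat ideals.

\section{Definitions and conventions}

Unless stated otherwise, $(R,\fm,\Bbbk)$ is an excellent local ring. We write $R^\circ$ for the complement of the union of its minimal primes $\fp_j$, and $\lambda$ for length over $R$, which may be infinite. The \emph{depth} of an arbitrary $R$-module $G$ is the least $i$ with $H^i_\fm(G)\ne0$. The \emph{codimension} of a set of primes is the least height of its members; the empty set has codimension $\infty$.

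By \cite[Prp.\ 1.3]{EHU}, $\cR(\cN)$ is the image of $\mathrm{Sym}(\cN)\to\mathrm{Sym}(F)$ for a suitable map from $\cN$ to a finite free module $F$. Let $\cM_j\subset\cN_j$ be the images of $\cM$ and $\cN$ in $F/\fp_jF$. Set $d_j:=\dim R/\fp_j$ and let $e_j$ be the rank of $\cM_j$. The Rees algebras of $\cM_j$ and $\cN_j$ over $R/\fp_j$ are domains. Their normalizations are graded and module-finite. Let $\cA\subset\cB$ be the products of these normalizations over all $j$, and set
$$\cQ:=\cB/\cA,\qquad c(\cM):=\hgt\fm\cA,\qquad c(\cN):=\hgt\fm\cB.$$
The dimension formula gives $c(\cM)=\min_j(d_j+e_j-\ell(\cM_j))$. Under either standing hypothesis of \cite[Sct.\ 5]{R1}, the schemes $\Proj(\cR(\cM_j))$ are the components of $\Proj(\cR(\cM))$. Define $f$, $W$, $E$ and $\delta(J)$ as in (\ref{delta}).

For a domain $S$, let $S^+$ be its integral closure in an algebraic closure of $\Frac(S)$. Define $\cA^+\subset\cB^+$ factor by factor, and set $\cQ^+:=\cB^+/\cA^+$. This module is the direct limit of the $\cB'/\cA'$, where $\cB'\subset\cB^+$ is finite over $\cB$ and $\cA'$ is the integral closure of $\cA$ in $\cB'$.

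By the \emph{domain case} we mean that $R$ is a domain and $\cN$ is torsion-free. We then write $K:=\Frac(R)$ and $d:=\dim R$, and we denote the ranks of $\cM$ and $\cN$ by $e$ and $e+m$. The ring $\cA\otimes K=\cR(\cM)\otimes K$ is a polynomial ring over $K$, and $\cB\otimes K=\cR(\cN)\otimes K$ is obtained by adjoining $m$ more variables. Hence $\cA$ is integrally closed in $\cB$. Also $\cA_0=\cB_0$.

\begin{lemma}\label{compare}
The maps $\NM\to\cQ_n$ are injective, and one element $u_0\in R^\circ$ kills all their cokernels.
\end{lemma}
\begin{proof}
The kernel of $\cR(\cN)\to\prod\cR(\cN_j)$ is nilpotent. So integral dependence can be tested in the factors, which proves injectivity. Choose $w_j\in\bigcap_{i\ne j}\fp_i$, with $w_j\notin\fp_j$, that multiplies the $j$th factor of $\cB$ into $\cR(\cN_j)$. Given $b$ in that factor, lift $w_jb$ to $\cR(\cN)$ and multiply the lift by $w_j$. The result maps to $w_j^2b$ in the $j$th factor and to zero in the others. Take $u_0:=\sum w_j^2$.
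\end{proof}

Consequently, multiplication by $u_0$ on either of $\NM$ and $\cQ_n$ factors through the other. Furthermore, if $u_j\notin\fp_j$ kills a local cohomology module of the $j$th factor of $\cQ$, then $\sum w_ju_j\in R^\circ$ kills the sum of these modules. So it suffices to prove our assertions on annihilators and growth for $\cQ$ in the domain case.

\begin{definition}
A sequence $h_1,\dots,h_r\in\fm$ is \emph{transverse} if $\delta((h_1,\dots,h_r))\ge r$.
\end{definition}

\begin{lemma}\label{basic}
Let $J\subset\fm$ be an ideal.
\begin{enumerate}
\item We have $E=f^{-1}(\Supp\cQ)$. If $\cQ\ne0$, then $0\le\delta(J)<\infty$.
\item The minimal members of $W\cap\V(J)$ and of $E\cap\V(J)$ are homogeneous and finite in number.
\item We have $\delta\ge\min\{c(\cM)-1,c(\cN)\}$, with equality if $c(\cM)\ne c(\cN)$. If $R$ is a domain, $\cN=R$, and $\cM=I$ is a nonzero proper ideal, then $\delta=d-\ell(I)$.
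\item A transverse sequence of length $r<\delta$ remains transverse when we append any element of $\fm$ outside a certain finite set of nonmaximal primes.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider (1). Let $\fP$ be a prime of $\cB$ over $\fq$. If $\fP\notin E$, then Zariski's main theorem \cite[Tag 00Q9]{Stacks} gives $\cA_\fq=\cB_\fq$, because $\cA$ is integrally closed in $\cB$. The converse is clear. The support of a nonzero graded $\cA$-module meets $\V(\fm)$, and each point of $\Supp\cQ$ lies in $W$ or in $f(E)$. So $\delta(J)<\infty$. Finally, $W$ contains no generic point.

Consider (2). The set $E$ is closed and $W$ is constructible, which gives finiteness. Let $\fq^*$ be the largest homogeneous prime inside $\fq$. As $\cQ$ is graded, $\fq\in\Supp\cQ$ implies $\fq^*\in\Supp\cQ$. By (1), this settles the case of $E$. Suppose $\fq^*\notin W$. Invert the nonzero homogeneous elements of $\cA/\fq^*$. Then $\cB/\fq^*\cB$ becomes a nonzero graded module over a graded field. It is therefore free, hence faithfully flat, and so $\fq\notin W$.

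Consider (3). The inequality is immediate. If $c(\cM)<c(\cN)$, then a prime of height $c(\cM)$ containing $\fm\cA$ lies in $W$ by Krull's height theorem. If $c(\cN)<c(\cM)$, then $f$ cannot be a local isomorphism at a prime of height $c(\cN)$ containing $\fm\cB$, so that prime lies in $E$. For an ideal, $c(\cM)=d+1-\ell(I)\le d=c(\cN)$. The map $f$ sends $\V(\fm\cB)$ into $\V(\fm\cA+\cA_{>0})$, whose points have height $d+1$. So again a prime of height $c(\cM)$ containing $\fm\cA$ lies in $W$.

Consider (4), and let $J$ be generated by the sequence. We must avoid the primes of height $r+1$ in $W\cap\V(J)$ and those of height $r$ in $E\cap\V(J)$. There are finitely many by (2). None contains $\fm$, because $r<\delta$.
\end{proof}

\section{Annihilators and local cohomology}\label{annihilators}

The first lemma comes from the usual filtration by dimension of support (cf.\ \cite[Chp.\ IV]{RD}). The module in it need not be finitely generated.

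\begin{lemma}\label{local-global}
Let $S$ be a Noetherian ring of finite dimension $D$, let $\fa\subset\mathfrak b$ be ideals, and let $G$ be an $S$-module. Suppose $u\in S$ kills $H^i_\fq(G_\fq)$ for all primes $\fq\supset\fa$ and all $i<t$. Then $u^{D+1}$ kills $H^i_\fa(G)$ for $i<t$, and it kills the kernel of $H^t_{\mathfrak b}(G)\to H^t_\fa(G)$.
\end{lemma}
\begin{proof}
Let $I^\bullet$ be an injective resolution of $G$. For $-1\le k\le D$ set
$$Z_k:=\V(\mathfrak b)\cup\{\fq\in\V(\fa):\dim S/\fq\le k\}.$$
The structure theorem for injective modules gives
$$\Gamma_{Z_k}I^\bullet/\Gamma_{Z_{k-1}}I^\bullet\simeq\bigoplus_{\fq\in Z_k\setminus Z_{k-1}}\Gamma_\fq(I^\bullet_\fq).$$
So $u^{D+1}$ kills the cohomology of $\Gamma_\fa I^\bullet/\Gamma_{\mathfrak b}I^\bullet$ in degrees below $t$. The long exact sequence yields the second assertion. For the first, take $\mathfrak b=S$.
\end{proof}

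The next lemma is the duality argument of Roberts \cite{Roberts}. We record it because we need the annihilator to lie in $R$.

\begin{lemma}\label{uniform}
In the domain case there is a nonzero $u\in R$ such that $uH^i_\fa(T)=0$ for every localization $T$ of $\cA$ or $\cB$, every ideal $\fa\subset T$, and every $i<\hgt\fa$.
\end{lemma}
\begin{proof}
Let $S$ be $\cA$ or $\cB$. Choose $0\ne v\in R$ such that $R_v$ is regular and $\cM_v$ and $\cN_v$ are free. Then $S_v$ is regular. By excellence, $S\to S':=S\otimes_R\widehat R$ is a faithfully flat regular map. So $S'$ is normal and $S'_v$ is regular.

Each of the finitely many domain factors of $S'$ has the form $P/\mathfrak b$, with $P$ a regular domain of finite dimension. The modules $\mathrm{Ext}^k_P(P/\mathfrak b,P)$ with $k>\hgt\mathfrak b$ are finitely generated and vanish on inverting $v$. Only finitely many are nonzero, so one power $v^N$ kills them all. By local duality, $v^N$ kills $H^i_{\fq'}(S'_{\fq'})$ for all primes $\fq'$ and all $i<\hgt\fq'$.

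Given a prime $\fq$ of $S$, take $\fq'$ minimal in the fiber over $\fq$. It has the same height, and $H^i_\fq(S_\fq)$ embeds in $H^i_{\fq'}(S'_{\fq'})$ by faithful flatness. Now apply Lem.\ \ref{local-global}.
\end{proof}

\begin{lemma}\label{plus}
Let $S$ be an excellent domain of finite dimension, and let $\fa$ be an ideal containing a power of a prime number $p$. Then $H^i_\fa(S^+)=0$ for $i<\hgt\fa$. If $\fa$ is a prime of height $t$ and $\fa^+\subset S^+$ is a prime over it, then $H^t_\fa(S^+_{\fa^+})\ne0$.
\end{lemma}
\begin{proof}
For an excellent local domain $(T,\mathfrak n)$ of residue characteristic $p$, one has $H^i_{\mathfrak n}(T^+)=0$ for $i<\dim T$. This is the main theorem of \cite{HH92} in characteristic $p$, and \cite[Thm.\ 5.1]{Bhatt} in mixed characteristic. Lem.\ \ref{local-global} with $u=1$ gives the first assertion. For the second, $\fa$ generates a proper ideal of $S^+_{\fa^+}$, so some local cohomology module is nonzero. Degrees below $t$ have just been excluded. Degrees above $t$ are excluded because $\dim S_\fa=t$.
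\end{proof}

Let $\cK$ be the Koszul cochain complex on generators of an ideal $J$. There is a spectral sequence $H^a(\cK\otimes H^b_J(G))\Rightarrow H^{a+b}(\cK\otimes G)$. Hence
\begin{equation}\label{koszul}
uH^i_J(G)=0\ \text{ for } i<r\quad\Longrightarrow\quad u^rH^i(\cK\otimes G)=0\ \text{ for } i<r.
\end{equation}
This holds over any commutative ring if local cohomology is computed by the \v Cech complex.

\section{Sections over balanced primes}\label{sections}

In this section we work in the domain case.

\begin{definition}
A prime $\fq$ of $\cA$ is \emph{balanced} if some generic point $\fP$ of $f^{-1}(\fq)$ satisfies $\hgt\fP=\hgt\fq$.
\end{definition}

By the dimension formula, $\kappa(\fP)$ then has transcendence degree $m$ over $\kappa(\fq)$. The following is a variant of the construction of quasi-sections in \cite[Sct.\ 14.5]{EGA}.

\begin{lemma}\label{section}
Let $\fq$ be balanced, let $\fq^+$ be a prime of $\cA^+$ over it, and set $O:=\cA^+_{\fq^+}$. There is an $\cA^+$-algebra map $\sigma\colon\cB^+\to O$. If $m>0$, there are two such maps $\sigma,\sigma'$ and a homogeneous $y\in\cB$ such that $\sigma(y)-\sigma'(y)$ is a unit.
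\end{lemma}
\begin{proof}
Let $\fP$ be as in the definition. Since $\cA$ is normal, its automorphisms in $\cA^+$, meaning the $\cA$-algebra automorphisms of $\cA^+$, permute the primes over $\fq$ transitively \cite[Thm.\ 9.3]{Matsumura}. Each extends to a $\cB$-algebra automorphism of $\cB^+$, because $\Frac(\cB)$ is purely transcendental over $\Frac(\cA)$. So some prime $\fP^+$ of $\cB^+$ lies over both $\fP$ and $\fq^+$.

Choose homogeneous $y_1,\dots,y_m\in\cB$ whose residues form a transcendence basis of $\kappa(\fP)$ over $\kappa(\fq)$, and write $\mathbf y$ for this sequence. Then $\cB$ is quasi-finite over $\cA[\mathbf y]$ at $\fP$. Let $T$ be the integral closure of $\cA[\mathbf y]$ in $\cB$. Zariski's main theorem gives $b\in T\setminus\fP$ with $\cB\subset T[1/b]$. In particular $\cB$ is algebraic over $\cA[\mathbf y]$. So the $y_i$ are algebraically independent over $\cA$, and hence over $O$.

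The ring $O[\mathbf y]$ is normal. Thus the minimal polynomial of $b$ over its fraction field,
$$\Phi(\mathbf y,Z)=Z^k+c_1(\mathbf y)Z^{k-1}+\dots+c_k(\mathbf y),$$
has coefficients in $O[\mathbf y]$, and $O[\mathbf y,b]=O[\mathbf y,Z]/(\Phi)$. As $b\notin\fP^+$, some $c_i$ is nonzero modulo the maximal ideal of $O$. The residue field of $O$ is infinite, so $c_i(\mathbf a)$ is a unit for some $\mathbf a\in O^m$.

The ring $O$ is normal with algebraically closed fraction field. Hence $\Phi(\mathbf a,Z)$ splits over $O$. One of its roots is a unit, because $c_i(\mathbf a)$ is. Sending $\mathbf y$ to $\mathbf a$ and $b$ to that root defines an $O$-algebra map $O[\mathbf y,b,1/b]\to O$. It extends to a map from the integral closure of $O[\mathbf y,b,1/b]$ in $\Frac(\cB^+)$ to $\Frac(O)$. The image is integral over $O$, so it lies in $O$. That integral closure contains $\cB^+$, and we obtain $\sigma$ by restriction.

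If $m>0$, make two choices of $\mathbf a$ whose first coordinates have different residues, and take $y:=y_1$.
\end{proof}

\begin{proposition}\label{injective}
There is a nonzero $u\in R$ with the following properties for all balanced primes $\fq$ and all $i$.
\begin{enumerate}
\item The map $H^i_\fq(\cA^+_\fq)\to H^i_\fq(\cB^+_\fq)$ is injective.
\item The kernel of $H^i_\fq(\cA_\fq)\to H^i_\fq(\cB_\fq)$ is killed by $u$.
\end{enumerate}
Moreover, suppose $m>0$, and let $y$ be as in Lem.\ \ref{section}. Then the kernel of the map $H^i_\fq(\cA_\fq)\to H^i_\fq(\cQ_\fq)$ induced by $a\mapsto ay$ is killed by some nonzero element of $R$.
\end{proposition}
\begin{proof}
Consider (1). After localization at any maximal ideal of $\cA^+_\fq$, the map is split by $\sigma$.

Consider (2). Let $S$ be the integral closure of $\cA$ in a finite normal extension of $\Frac(\cA)$. It is module-finite over $\cA$. The ring $\cA\otimes K$ is regular and contains a field, so it is a direct summand of $S\otimes K$ by \cite{Hochster}. Clearing denominators gives an $\cA$-linear map $S\to\cA$ sending $1$ to a nonzero $u_S\in R$. Let $\fr'$ be any prime of $S$, lying over $\fr$. The kernel of
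\begin{equation}\label{finite cover}
H^i_\fr(\cA_\fr)\longrightarrow H^i_\fr(S_{\fr'})
\end{equation}
depends only on $\fr$, because the primes over $\fr$ are conjugate. So it equals the kernel of the map to $H^i_\fr(S_\fr)$, and $u_S$ kills it.

Now let $\fq$ be balanced. Since $\cB$ is finitely generated, $\sigma(\cB)\subset S[1/g]$ for some such $S\subset\cA^+$ and some $g\in S\setminus\fq^+$. By going-down, the image $U$ of $\Spec(S[1/g])$ in $\Spec(\cA)$ is an open neighborhood of $\fq$. For $\fr\in U$, choose $\fr'$ not containing $g$. Then (\ref{finite cover}) factors through $H^i_\fr(\cB_\fr)$. So $u_S$ has the required property throughout $U$. Finitely many of these open sets cover all balanced primes. Let $u$ be the product of the corresponding elements $u_S$.

For the last assertion, choose $S$ so that $\sigma$ and $\sigma'$ both map $\cB$ into $S_{\fq'}$, where $\fq':=\fq^+\cap S$. Their difference induces an $\cA$-linear map $\cQ\to S_{\fq'}$. Its composite with $a\mapsto ay$ is a unit times the inclusion. So $u_S$ kills the kernel in question.
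\end{proof}

\section{The main result}\label{main section}

We return to an arbitrary excellent local ring $R$ and an arbitrary pair $\cM\subset\cN$.

\begin{theorem}\label{main}
There exists $u\in R^\circ$ such that every ideal $J\subset\fm$ has the following properties.
\begin{enumerate}
\item $uH^i_J(\NM)=0$ for all $n$ and all $i<\delta(J)$.
\item If $\delta(J)\ge1$, then $H^0_J(\NM)=0$ for all $n$.
\item If $J$ contains a power of a prime number $p$, then $H^i_J(\cQ^+)=0$ for all $i<\delta(J)$.
\end{enumerate}
\end{theorem}

The hypothesis of (3) holds for all $J$ if $R$ has characteristic $p$. It holds for $J=\fm$ if $\Bbbk$ has characteristic $p$.

\begin{proof}
By Lem.\ \ref{compare} we may work with $\cQ$ in the domain case. Let $v\ne0$ be an element of $R$ that serves in both Lem.\ \ref{uniform} and Prp.\ \ref{injective}.

Consider (1). By Lem.\ \ref{local-global} it suffices to prove
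\begin{equation}\label{pointwise}
v^2H^i_\fq(\cQ_\fq)=0\quad\text{for all primes }\fq\supset J\cA\text{ and all } i<\delta(J).
\end{equation}
We may assume $\cQ_\fq\ne0$. Set $a:=\hgt\fq$, and use the exact sequence
\begin{equation}\label{les}
H^i_\fq(\cB_\fq)\to H^i_\fq(\cQ_\fq)\to H^{i+1}_\fq(\cA_\fq)\xrightarrow{\ \psi\ }H^{i+1}_\fq(\cB_\fq).
\end{equation}
We show that $v$ kills the first term and the kernel of $\psi$.

Suppose $\fq\in W$. Then $\fq\cB_\fq=\cB_\fq$, so the first term is zero. Also $i+1\le\delta(J)<a$, so $v$ kills the source of $\psi$.

Suppose $\fq\notin W$, and set $b:=\hgt\fq\cB_\fq$. By Lem.\ \ref{basic} (1), the fiber over $\fq$ lies in $E\cap\V(J)$. Together with Krull's height theorem this gives
$$i+1\le\delta(J)\le b\le a.$$
As $i<b$, the element $v$ kills the first term. If $i+1<a$, it kills the source of $\psi$. Otherwise $a=b$, so $\fq$ is balanced, and $v$ kills the kernel of $\psi$ by Prp.\ \ref{injective} (2). This proves (\ref{pointwise}).

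Consider (2). Suppose $y\in\cB$ and $J^sy\subset\cA$. Then $J^{sk}y^k\subset\cA$ for every $k$. By (1), $uy^k\in\cA$ for every $k$. Hence $\cA[y]\subset u^{-1}\cA$ is a finite $\cA$-module, and $y\in\cA$.

Consider (3). If $\cQ_\fq=0$, then $\cQ^+_\fq=0$. At the other primes, repeat the proof of (\ref{pointwise}) for $\cA^+\subset\cB^+$ with $v=1$. Use Lem.\ \ref{plus} in place of Lem.\ \ref{uniform}, and Prp.\ \ref{injective} (1) in place of (2). We get
\begin{equation}\label{pointwise plus}
H^i_\fq(\cQ^+_\fq)=0\quad\text{for all primes }\fq\supset J\cA\text{ and all } i<\delta(J).
\end{equation}
Lem.\ \ref{local-global} finishes the proof.
\end{proof}

\begin{corollary}\label{sequences}
Suppose $c(\cM)\ge r+1$ and $c(\cN)\ge r$ or, more generally, $\delta\ge r$. Then transverse sequences $h_1,\dots,h_r$ exist and can be chosen by prime avoidance. For each of them, the Koszul homology satisfies
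$$u^rH_i(h_1^k,\dots,h_r^k;\NM)=0\quad\text{for all } i,k,n\ge1.$$
If $R$ has prime characteristic, then $H_i(h_1,\dots,h_r;\cQ^+)=0$ for all $i\ge1$.
\end{corollary}
\begin{proof}
Combine Lem.\ \ref{basic} (3) and (4), Thm.\ \ref{main} and (\ref{koszul}).
\end{proof}

\begin{remark}\label{recover}
Suppose $R$ is only universally catenary, and $c(\cM)\ge2$, with the codimension measured in each component. The completion $\widehat R$ is excellent. The completions of the rings $R/\fp_j$ are equidimensional \cite[Thm.\ 31.7]{Matsumura}, so $c(\widehat\cM)=c(\cM)$. Also $\dim R>0$, so $c(\widehat\cN)\ge1$. Hence every $h\in\fm$ outside finitely many nonmaximal primes is transverse for the completed pair. By faithful flatness, $\NM$ embeds in the corresponding quotient over $\widehat R$ (see \cite[Lem.\ 5.3]{R1}). So Thm.\ \ref{main} (2) shows that $h$ is a nonzerodivisor on every $\NM$. This recovers Rangachev's conclusion. The same argument applies to any Noetherian local ring with $c(\widehat\cM)\ge2$.
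\end{remark}

In \cite{R1} the conclusion is proved in the form $h\cN^n\cap\overline{\cM^n}=h\overline{\cM^n}$. This form has a simple extension that needs neither a multiplier nor a bound on $c(\cN)$. All closures below are taken in $\cN^n$.

\begin{proposition}\label{intersection}
Choose $z\in R^\circ$ such that $(\cN_j/\cM_j)_z$ is free over $(R/\fp_j)_z$ for every $j$. Let $J=(h_1,\dots,h_r)$ satisfy $\hgt(J,z)\cA\ge r+1$. Then
$$\overline{J^k\cN^n}\cap\overline{\cM^n}=\overline{J^k\cM^n}\quad\text{for all } k,n\ge1.$$
If $c(\cM)\ge r+1$, such $h_1,\dots,h_r\in\fm$ exist by prime avoidance.
\end{proposition}
\begin{proof}
Integral dependence can be tested modulo minimal primes and in integral extensions. So it suffices to prove $\overline{J^k\cB}\cap\cA=\overline{J^k\cA}$ in the domain case. Since $\cB_z$ is a polynomial ring over $\cA_z$, the two ideals agree after inverting $z$. The domain $\cA$ is universally catenary. By McAdam's theorem \cite{McAdam}, each associated prime $\fq$ of $\overline{J^k\cA}$ therefore satisfies $\hgt\fq=\ell(J\cA_\fq)\le r$. Thus $z\notin\fq$, and the equality follows.
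\end{proof}

\section{A converse to the main result}\label{converse section}

We first construct many local cohomology classes of controlled degree. Work in the domain case, and let $S$ be $\cA$ or $\cB$. Let $\fr$ be a homogeneous prime of $S$ of height $t$ that does not contain $S_{>0}$. By graded prime avoidance, choose homogeneous $x_1,\dots,x_t\in\fr\cap S_{>0}$ that form a system of parameters of $S_\fr$. Then choose $s\ge1$ and a homogeneous $g\notin\fr$ with
\begin{equation}\label{g}
g\fr^s\subset(x_1,\dots,x_t).
\end{equation}

\begin{definition}
A sequence $(\xi_k)$ of homogeneous elements of a graded $S$-module is an \emph{$\fr$-tower} if there is a constant $C$ such that, for all $k>C$,
$$\deg\xi_k\le Ck\quad\text{and}\quad\Ann(\xi_k)\subset\fr^{k-C}S_\fr.$$
A graded $R$-module $G$ is \emph{large} if $\liminf_n\lambda(wG_n)/n^{d+e-1}>0$ for every nonzero $w\in R$.
\end{definition}

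For $0\ne w\in R$, the Artin--Rees lemma gives $(\fr^kS_\fr:w)\subset\fr^{k-k_0}S_\fr$ with $k_0$ independent of $k$. So a homogeneous $S$-linear map preserves towers if its kernel, localized at $\fr$, is killed by some such $w$. In particular, multiplication by $w$ preserves towers. Similarly, a degree-preserving $R$-linear map whose kernel is killed by some $w_0\ne0$ carries a large module $G$ to a large one, because the image of $wG_n$ surjects onto $w_0wG_n$.

The next proof uses the classical transformation law for residue symbols.

\begin{lemma}\label{tower}
There are an $\fr$-tower $(\xi_k)$ in $H^t_\fr(S)$ and an integer $C$ such that $\fr^{Ck}\xi_k=0$ for all $k$.
\end{lemma}
\begin{proof}
If $t=0$, take $\xi_k=1$. Otherwise let $z_1,\dots,z_N$ be homogeneous generators of $\fr$. Fix $k$, and set $z:=(z_1^{stk},\dots,z_N^{stk})\in S^N$. Grade $S^N$ so that $z$ has degree zero. By (\ref{g}),
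$$g^{tk}z=x_1^ka_1+\dots+x_t^ka_t$$
for homogeneous $a_i\in S^N$ of degree at most $tk\deg g$. Set $\omega:=a_1\wedge\dots\wedge a_t$. Then $g^{tk}z\wedge\omega=0$. As $S$ is a domain, $\omega$ is a cocycle of the Koszul complex $\cK:=(\bigwedge^\bullet S^N,\ z\wedge-)$. Let $\xi_k$ be its image under the map
$$H^t(\cK)=H^t_\fr(\cK)\longrightarrow H^t_\fr(S)$$
induced by the projection $\cK\to\cK^0$. Then $\deg\xi_k\le t^2k\deg g$. The entries of $z$ kill $\xi_k$, so $\fr^{Nstk}\xi_k=0$.

Let $\cK'$ be the Koszul complex of $x_1^k,\dots,x_t^k$ over $S_\fr$. The map $S_\fr^t\to S_\fr^N$ with columns $g^{-tk}a_i$ induces a map of complexes $\cK'\to\cK_\fr$. It is the identity in degree zero, and it sends the top generator to $g^{-t^2k}\omega$. So, after localization, $\xi_k$ is a unit times the image of $1$ under
$$S_\fr/(x_1^k,\dots,x_t^k)=H^t_\fr(\cK')\longrightarrow H^t_\fr(S_\fr).$$
The kernel of this map is filtered by subquotients of the modules $H^{t-i}_\fr(\cK'^{\,i})$ for $1\le i\le t$. It is therefore killed by $u^t$, with $u$ as in Lem.\ \ref{uniform}. Hence $u^t\Ann(\xi_k)\subset\fr^kS_\fr$, and the Artin--Rees lemma completes the proof.
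\end{proof}

\begin{lemma}\label{large}
A graded $S$-module $G$ containing an $\fr$-tower is large.
\end{lemma}
\begin{proof}
Since $wG$ also contains a tower, it suffices to estimate $\lambda(G_n)$. Fix a small $\varepsilon>0$. For large $n$, set $k:=\lfloor\varepsilon n\rfloor$ and $n':=n-\deg\xi_k\ge n/2$. The submodule $S_{n'}\xi_k$ of $G_n$ surjects onto
$$L:=S_{n'}/(S_{n'}\cap\fr^{k-C}S_\fr).$$

The ring $S$ is finite over a standard graded $R$-algebra, so $S_1\not\subset\fr$. If $\fm\not\subset\fr$, then the quotient $(S/\fr)_{n'}$ of $L$ contains a copy of $R/(\fr\cap R)$, and $\lambda(L)=\infty$.

Suppose $\fm\subset\fr$. Set $l:=\dim S/\fr\ge1$. The dimension formula gives $t+l\ge d+e$. Choose $v_1,\dots,v_l\in S_1$ with residues algebraically independent over $\Bbbk$. Parameters are analytically independent. So, for each $j$, the monomials $x^\mu v^\nu$ with $|\mu|=j$ are linearly independent over $\Bbbk$ in $(x)^jS_\fr/\fr(x)^jS_\fr$. Since $\fr^sS_\fr\subset(x)S_\fr$, it follows that $\lambda(L)$ is at least the number of these monomials of degree $n'$ with $|\mu|<\lfloor(k-C)/s\rfloor$.

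The number of such $\mu$ is at least a positive constant times $n^t$. If $\varepsilon$ is small enough, each has $\deg x^\mu\le n/4$. For each $\mu$, the number of choices of $\nu$ is then at least a positive constant times $n^{l-1}$. The lemma follows.
\end{proof}

\begin{theorem}\label{converse}
Let $R$ be an excellent local ring, and suppose $\cN$ is not integral over $\cM$. Let $J\subset\fm$ and set $t:=\delta(J)$. Let $j$ index a factor of $\cA\subset\cB$ on which the minimum in \textup{(\ref{delta})} is attained.
\begin{enumerate}
\item For every $w\in R^\circ$,
$$\liminf_{n\to\infty}\frac{\lambda\big(wH^t_J(\NM)\big)}{n^{d_j+e_j-1}}>0.$$
\item If $J$ contains a power of a prime number, then $H^t_J(\cQ^+)\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Pass to the $j$th factor by Lem.\ \ref{compare}. Let $\fq\supset J\cA$ be a homogeneous prime. By (\ref{pointwise}) and Lem.\ \ref{local-global}, a nonzero element of $R$ kills the kernel of $H^t_\fq(\cQ)\to H^t_J(\cQ)$. In the situation of (2), the map $H^t_\fq(\cQ^+)\to H^t_J(\cQ^+)$ is injective by (\ref{pointwise plus}). So it suffices to find $\fq$ such that $H^t_\fq(\cQ)$ is large and, in the situation of (2), $H^t_\fq(\cQ^+)\ne0$.

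\emph{Case 1: there is a prime $\fq\in W\cap\V(J)$ of height $t+1$.} It is homogeneous by Lem.\ \ref{basic} (2). It does not contain $\cA_{>0}$, because $\cA_0=\cB_0$ and so $\V(\cA_{>0})$ lies in the image of $f$. Take $(\xi_k)$ in $H^{t+1}_\fq(\cA)$ and $C$ from Lem.\ \ref{tower}.

As $\fq\in W$, there is a homogeneous $b\in\fq\cB\cap\cA$ outside $\fq$. The image of $\xi_k$ in $H^{t+1}_\fq(\cB)$ is killed by $\fq^{Ck}\cB$, hence by $b^{Ck}$. So $b^{Ck}\xi_k$ lifts to a homogeneous element of $H^t_\fq(\cQ)$. The lifts have degrees bounded linearly in $k$, and their annihilators are contained in those of the $b^{Ck}\xi_k$. They form a $\fq$-tower, and Lem.\ \ref{large} applies. For (2), note that
$$H^t_\fq(\cQ^+_\fq)\simeq H^{t+1}_\fq(\cA^+_\fq)\ne0$$
by Lem.\ \ref{plus}.

If Case 1 does not occur, then $E\cap\V(J)$ has a minimal member $\fP$ of height $t$. It is homogeneous. Set $\fq:=\fP\cap\cA$. The whole fiber over $\fq$ lies in $E\cap\V(J)$, so $\fP$ is a generic point of that fiber. In particular $\hgt\fq\ge t$. Since $\fP$ is not isolated, $\kappa(\fP)$ is transcendental over $\kappa(\fq)$. Hence $\fP\not\supset\cB_{>0}$.

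\emph{Case 2: $\hgt\fq>t$.} The map $H^t_\fP(\cB)\to H^t_\fq(\cB)$ becomes an isomorphism at $\fP$. So $H^t_\fq(\cB)$ contains a $\fP$-tower and is large. By Lem.\ \ref{uniform}, a nonzero element of $R$ kills $H^t_\fq(\cA)$. Thus $H^t_\fq(\cQ)$ is large. For (2), Lem.\ \ref{plus} gives $H^t_\fq(\cA^+)=0$ and $H^t_\fq(\cB^+)_\fP\ne0$.

\emph{Case 3: $\hgt\fq=t$.} Now $\fq$ is balanced and $m>0$. Take $O$, $\sigma$, $\sigma'$ and $y$ from Lem.\ \ref{section}. The map $\sigma-\sigma'$ sends the class of $y$ to a unit. So $O$ is a direct summand of $\cQ^+_{\fq^+}$, and (2) follows from Lem.\ \ref{plus}.

It remains to prove (1). If $e=0$, then $H^t_\fq(\cA)$ is concentrated in degree zero, while $H^t_\fq(\cB)$ is large as in Case 2. So $H^t_\fq(\cQ)$ is large.

Suppose $e>0$, and set $\fq_0:=\fq\cap\cA_0$. Because $m>0$, we have $E=\Spec(\cB)$. Hence $t\le\hgt\fq_0\cB\le\hgt\fq_0$. If $\fq$ contained the nonzero prime $\cA_{>0}$, its height would exceed $\hgt\fq_0$. So $\fq\not\supset\cA_{>0}$, and Lem.\ \ref{tower} gives a $\fq$-tower in $H^t_\fq(\cA)$. By the last assertion of Prp.\ \ref{injective}, multiplication by $y$ carries it to a $\fq$-tower in $H^t_\fq(\cQ)$. Apply Lem.\ \ref{large} once more.
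\end{proof}

The exponent in (1) cannot be raised in general, as the Hilbert--Samuel growth of an $\fm$-primary ideal shows.

\begin{corollary}\label{bounds}
Suppose $\cN$ is not integral over $\cM$.
\begin{enumerate}
\item For all large $n$ we have $\min\{1,\delta\}\le\depth\NM\le\delta$.
\item If $\Bbbk$ has positive characteristic, then $\depth\cQ^+=\delta$.
\item A sequence $h_1,\dots,h_r\in\fm$ is transverse if and only if one element of $R^\circ$ kills $H_i(h_1^k,\dots,h_r^k;\NM)$ for all $i,k,n\ge1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Thm.\ \ref{main}, Cor.\ \ref{sequences} and Thm.\ \ref{converse}. For (3), recall that local cohomology is the direct limit over $k$ of Koszul cohomology.
\end{proof}

\section{Burch's inequality and the absolute integral closure}

We need two further results.

(V) Let $R$ be a complete local domain of mixed characteristic. Let $Y$ be a normal integral scheme of dimension $d$, projective and surjective over $\Spec(R)$, and let $L$ be ample on $Y$. Let $\cO^+$ be the quasi-coherent sheaf of absolute integral closures on $Y$. Set $S:=\bigoplus_{n\ge0}\Gamma(Y,L^n)$ and $G:=\bigoplus_{n\ge0}\Gamma(Y,L^n\otimes\cO^+)$. Then $H^i_{\fm+S_{>0}}(G)=0$ for $i\le d$. This is Bhatt's graded theorem \cite[Sct.\ 6]{Bhatt}, in the form given in \cite[Sct.\ 5]{BMP}.

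(BS) Let $T$ be a Noetherian domain and $x_1,\dots,x_c\in T$. Suppose a prime number $p$ lies in the radical of $(x_1)$. Then $\overline{(x_1,\dots,x_c)^c}\subset(x_1,\dots,x_c)T^+$. This Brian\c con--Skoda theorem is \cite[Thm.\ 7.1]{HH95} in characteristic $p$ and \cite[Thm.\ 2.13]{Heitmann} in mixed characteristic.

\begin{theorem}\label{burch}
Let $R$ be a complete local domain of dimension $d$ and residue characteristic $p>0$. For every nonzero ideal $I\subset\fm$,
$$\depth R^+/\overline{IR^+}=d-\ell(I).$$
\end{theorem}
\begin{proof}
Let $Y=\Proj(\cA)$ be the normalized blowup of $I$. Its closed fiber $Y_0$ has codimension $c:=d+1-\ell(I)$. Set $L:=I\cO_Y$ and $L^+:=L\otimes\cO^+$. Taking the union over the finite normal extensions of $R$ shows that $\Gamma(Y,L^+)=\overline{IR^+}$.

Suppose $\ell(I)=1$. Then $Y$ is finite over $R$, hence local. So $\overline{IR^+}=aR^+$ for a nonzero nonunit $a$. By Lem.\ \ref{plus}, the local cohomology of $R^+$ is nonzero exactly in degree $d$. Each class there is killed by a power of $a$. Thus $R^+/aR^+$ has depth $d-1$.

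Suppose $\ell(I)\ge2$, so that $1\le c\le d-1$. We claim that
\begin{equation}\label{blowup}
H^{i-1}_\fm(R^+/\overline{IR^+})\simeq H^i_\fm(\overline{IR^+})\simeq H^i_{Y_0}(Y,L^+)\quad\text{for } i\le d-1.
\end{equation}
The first isomorphism follows from Lem.\ \ref{plus}. In characteristic $p$, Serre vanishing shows that a power of Frobenius kills the higher cohomology of $L$ on each finite cover of $Y$. So $L^+$ has no higher cohomology, which gives the second isomorphism. In mixed characteristic it follows from (V) and the exact sequence
$$H^i_{\fm+S_{>0}}(G)_1\to H^i_\fm(G_1)\to H^i_{Y_0}(Y,L^+)\to H^{i+1}_{\fm+S_{>0}}(G)_1.$$

By Lem.\ \ref{plus}, the local cohomology sheaves of $L^+$ along $Y_0$ vanish in degrees below $c$. So $H^i_{Y_0}(Y,L^+)=0$ for $i<c$. By (\ref{blowup}), it remains to prove nonvanishing for $i=c$.

Choose $h_1,\dots,h_c\in\fm$ with $\hgt(h_1,\dots,h_k)\cA=k$ for each $k$. In mixed characteristic take $h_1=p$. Let $\fq\supset\fm\cA$ be a homogeneous prime of height $c$. It is a point of $Y$, and it is minimal over $(h_1,\dots,h_c)\cA$. Hence there are $a,s\ge1$ and $g\in\cA_a\setminus\fq$ with
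$$g\fm^s\subset(h_1,\dots,h_c)\cA.$$
Regard $g$ as an element of $\overline{I^aR^+}$. Choose roots $\tau:=g^{1/a}\in\overline{IR^+}$ and $x_k:=h_k^{1/(ac)}\in R^+$.

The sequences $x_1,\dots,x_k$ and $h_1,\dots,h_k$ have the same \v Cech complex. By Lem.\ \ref{plus} and (\ref{koszul}), the Koszul complex of each initial segment $x_1,\dots,x_k$ on $L^+$ is therefore acyclic. So each $x_k$ is a nonzerodivisor on $L^+/(x_1,\dots,x_{k-1})L^+$. If $H^c_{Y_0}(Y,L^+)$ were zero, the resulting long exact sequences would give
\begin{equation}\label{no sections}
H^0_{Y_0}\big(Y,L^+/(x_1,\dots,x_c)L^+\big)=0.
\end{equation}

Let $\Spec(T)\subset Y$ be an affine open set on which $L$ is generated by an element $b$. For $z\in\fm^s$, we have $(z\tau/b)^a\in(h_1,\dots,h_c)T$. So $z\tau/b$ is integral over $(x_1,\dots,x_c)^c$ in the finite extension $T[x_1,\dots,x_c,\tau/b]$. By (BS), it lies in $(x_1,\dots,x_c)T^+$. Thus $\fm^s$ kills the class of $\tau$ in $L^+/(x_1,\dots,x_c)L^+$. This class is nonzero at $\fq$, where $\tau/b$ is a unit and the $x_k$ generate a proper ideal. That contradicts (\ref{no sections}).
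\end{proof}

\section{Ideals of small depth}

We finish by showing that Cor.\ \ref{bounds} (1) cannot be improved, even for ideals in regular rings.

\begin{theorem}\label{examples}
Let $\Bbbk$ be an algebraically closed field and let $1\le t\le D$. There are a regular local ring $R$, essentially of finite type over $\Bbbk$, and an ideal $I\subset R$ such that $\delta=D$ and
$$\depth R/\overline{I^n}=t\quad\text{for every } n\ge1.$$
If $\Bbbk$ has characteristic zero, then also $H^t_\fm(\cQ^+)\ne0$.
\end{theorem}
\begin{proof}
For $t=D$, take the ideal generated by one of $D+1$ variables. Adjoining a variable to the ring raises both $\delta$ and the depth by one. So it suffices to treat $t=1$ and $D=s\ge2$.

Let $P:=\Bbbk[x_1,y_1,\dots,x_s,y_s]$ be the multihomogeneous coordinate ring of $(\mathbb P^1)^s$, and let $R$ be its localization at the origin. Let $I\subset P$ be generated by general forms $f_1,\dots,f_s$ of multidegree $(3,\dots,3)$. By Bertini's theorem they cut out a reduced set $\Gamma$ of $3^ss!$ points. No two points of $\Gamma$ share a coordinate. Indeed, the pairs of distinct points that do form a family of dimension $2s-1$, and each pair imposes $2s$ independent conditions on $(f_1,\dots,f_s)$.

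The ideal $\fp_\gamma$ of a point $\gamma\in\Gamma$ is generated by $s$ linear forms, and $\fp_\gamma+\fp_{\gamma'}=\fm$ for $\gamma\ne\gamma'$. Set $\fa_n:=\bigcap_i(x_i,y_i)^{3n}$. We claim that
\begin{equation}\label{decomposition}
\overline{I^n}=\fa_n\cap\bigcap_{\gamma\in\Gamma}\fp_\gamma^n.
\end{equation}
The right side is integrally closed and contains $I^n$. Conversely, let $g$ be a form in the right side, of multidegree $(k_1,\dots,k_s)$. Then each $k_i\ge3n$. Let $V\supset P$ be a valuation ring of $\Frac(P)$, and let $z_i\in\{x_i,y_i\}$ have the smaller value. The coordinate ring $T$ of the chart $z_1\cdots z_s\ne0$ lies in $V$. The ideal of $\Gamma$ in $T$ is generated by the $f_j/(z_1\cdots z_s)^3$. Its $n$th power contains $g/(z_1^{k_1}\cdots z_s^{k_s})$. Hence $g\in I^nV$, and the valuative criterion proves (\ref{decomposition}).

The ideal $I$ has $s$ generators and a minimal prime of height $s$. So $\ell(IR)=s$, and $\delta=s$ by Lem.\ \ref{basic} (3). By (\ref{decomposition}), $\fm$ is not associated to $\overline{I^n}$. Define $C$ by the exact sequence
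$$0\to\fa_n/\overline{I^n}\to\bigoplus_{\gamma\in\Gamma}(\fa_n+\fp_\gamma^n)/\fp_\gamma^n\to C\to0.$$
A prime other than $\fm$ contains at most one $\fp_\gamma$. So $C$ is supported at $\fm$. In multidegree $(3n,\dots,3n)$ the left term has dimension at most $(3n+1)^s$. The middle term has dimension
$$3^ss!\binom{n+s-1}{s}=3n(3n+3)\cdots(3n+3s-3).$$
This is larger, because $3n(3n+3)>(3n+1)^2$ and every later factor exceeds $3n+1$. Thus $C\ne0$. Neither the middle term nor $P/\fa_n$ has $\fm$-torsion. Therefore
$$C\hookrightarrow H^1_\fm(\fa_n/\overline{I^n})\hookrightarrow H^1_\fm(P/\overline{I^n}),$$
and the depth is one.

Finally, suppose $\Bbbk$ has characteristic zero. The normalized trace is a retraction $\cB^+\to\cB$. It maps $\cA^+$ into $\cA$, because the trace of an element integral over $\cA$ is integral over $\cA$. So $\cQ=\bigoplus_{n\ge1}R/\overline{I^n}$ is a direct summand of $\cQ^+$. This proves the last assertion.
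\end{proof}

\end{document}
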